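\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ex}{ex}

\title{A short proof of the Tur\'an bound for column-$t$-partite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A zero-one matrix $A$ is column-$t$-partite if its columns split into $t$ intervals, none of which contains two $1$-entries of the same row. Methuku and Tomon showed that for $t\geq 2$, an $n\times n$ matrix avoiding such an $A$ has fewer than $n^{2-\frac1t+\frac{1}{2t^2}+o(1)}$ $1$-entries. Janzer, Janzer, Magnan and Methuku improved this to the optimal $O(n^{2-\frac1t})$. We give a self-contained proof of the optimal bound in about a page. It is a single double counting argument in the style of K\H{o}v\'ari, S\'os and Tur\'an.
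\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{extremal number} $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54} proved that $\ex(n,K_{s,t})=O(n^{2-\frac1t})$. F\"uredi \cite{F91}, and later Alon, Krivelevich and Sudakov \cite{AKS03}, obtained the same bound for all bipartite graphs in which the degrees on one side are at most $t$.

Once the vertices are ordered, the bipartite problem is conveniently phrased in terms of matrices; see Pach and Tardos \cite{PT06} for the translation. A zero-one matrix $M$ \emph{contains} an $a\times b$ zero-one matrix $A$ if some $a\times b$ submatrix of $M$ has a $1$-entry wherever $A$ has one. The \emph{weight} of a matrix or a row is its number of $1$-entries, and the weight of $M$ is denoted by $w(M)$. We write $\ex(n,A)$ for the largest weight of an $n\times n$ matrix not containing $A$.

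Call $A$ \emph{column-$t$-partite} if its columns can be divided into intervals $I_1<\dots<I_t$ so that each row has at most one $1$-entry in each interval. The main theorem of Methuku and Tomon \cite{MT19} states that if $t\geq 2$, then every such matrix satisfies
$$\ex(n,A)<n^{2-\frac1t+\frac{1}{2t^2}+o(1)}.$$
(This is the bound in the arXiv version; the journal version has $\frac{1}{t^2}$ in place of $\frac{1}{2t^2}$.) They also obtained the exponent $2-\frac1t+o(1)$ when the transpose of $A$ is column-$t$-partite as well. Both results follow from the next theorem, which is due to Janzer, Janzer, Magnan and Methuku \cite{JJMM24}. The purpose of this note is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
If $t\geq 2$ and $A$ is a column-$t$-partite zero-one matrix, then
$$\ex(n,A)=O(n^{2-\frac1t}).$$
\end{theorem}

By \cite{ARSz99}, this order of magnitude is attained when $A$ is an all-$1$ matrix with $t$ columns and more than $(t-1)!$ rows.

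Let us compare our argument with the earlier ones. The proof in \cite{MT19} is a density increment argument. It passes to ever smaller blocks of rows while tracking the number of copies of $K_{u,t}$, with $u$ changing along the way. The method of \cite{JJMM24} picks a random row, considers the nested blocks around it, and places the rows of $A$ on \emph{different} levels of this hierarchy. One then has to show that a typical $t$-tuple of columns reappears on many levels, and on the same side of the chosen row. This involves a lemma on branching in rooted trees, a separate treatment of tuples with few common rows, and a distinction between the two sides. We place all rows of $A$ on a \emph{single} level, and need none of these steps and no density increment. Their work is done by one injection (Claim \ref{claim:address}).

Several ingredients are borrowed. From \cite{MT19} we take the division into light and heavy tuples according to the number of blocks they meet, and the embedding of $A$ by means of a theorem of Erd\H{o}s. From \cite{JJMM24} we take the hierarchy of blocks of bounded depth, and the idea of viewing it from one row at a time. Our addresses are close to an encoding which Gishboliner and Li \cite[Section 4]{GL26} use for the neighbors of a single vertex in their work on acyclic matrices. Our contribution is the observation that if the light rows are counted for each tuple separately, then the single-level embedding already gives the optimal bound.

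The same injection also shortens the proof of the other main result of \cite{JJMM24}, which was conjectured in \cite{MT19}.

\begin{theorem}\label{thm:general}
If $t\geq 1$ and no row of the zero-one matrix $A$ has more than $t$ $1$-entries, then
$$\ex(n,A)\leq n^{2-\frac1t+o(1)}.$$
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sect:main}. Section \ref{sect:general}, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:general}. Section \ref{sect:remarks} collects a few remarks.

\subsection{Preliminaries}

For subsets $U,V$ of an ordered set, $U<V$ means that $u<v$ for all $u\in U$ and $v\in V$. A \emph{$b$-box} is a product $V_1\times\dots\times V_t$ of sets of size $b$. Our only tool is a form of the classical theorem of Erd\H{o}s \cite{E64} on complete $t$-partite hypergraphs. We recall the standard proof.

\begin{lemma}\label{lemma:box}
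Let $X$ be a set of size $d\geq 1$. If $E\subset X^t$ contains no $b$-box, then $|E|\leq (tb^2/d)^{1/b^t}d^t$.
\end{lemma}

\begin{proof}
Pick $v_{j,\ell}\in X$ for $j\in[t]$ and $\ell\in[b]$ uniformly and independently, and let $V_j=\{v_{j,1},\dots,v_{j,b}\}$. For $0\leq j\leq t$, let $Q_j$ be the event that
$$V_1\times\dots\times V_j\times\{v_{j+1,1}\}\times\dots\times\{v_{t,1}\}\subset E.$$
Condition on all variables except $v_{j,1},\dots,v_{j,b}$. If $Q_{j-1}$ has conditional probability $p$, then $Q_j$ has conditional probability $p^b$. Hence $\mathbb{P}(Q_j)\geq \mathbb{P}(Q_{j-1})^b$ by convexity, and so $\mathbb{P}(Q_t)\geq \mathbb{P}(Q_0)^{b^t}=(|E|/d^t)^{b^t}$. As $E$ contains no $b$-box, $Q_t$ implies that $v_{j,\ell}=v_{j,\ell'}$ for some $j$ and $\ell\neq\ell'$. Thus $\mathbb{P}(Q_t)\leq tb^2/d$.
\end{proof}

\section{Column-$t$-partite matrices}\label{sect:main}

Throughout this section, $t\geq 2$, $A$ is a column-$t$-partite matrix of size $a\times b$, and $M$ is an $n\times n$ matrix not containing $A$, where $n$ is large in terms of $a,b,t$. A \emph{tuple} is a strictly increasing sequence of $t$ columns of $M$. A row \emph{covers} a tuple if it has a $1$-entry in each of its columns, and a set of rows covers a tuple if one of its members does.

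\subsection{Overview of the proof}

The K\H{o}v\'ari--S\'os--Tur\'an argument counts the pairs $(x,e)$ in which the row $x$ covers the tuple $e$. It gives the bound $O(n^{2-\frac1t})$ provided that each tuple is in $O(1)$ pairs. This need not hold in $M$, so we count only certain \emph{light} pairs. We show that each tuple is in $O(1)$ light pairs, and that a row of large weight forms light pairs with at least half of the tuples it covers. After that, the classical count goes through.

\subsection{Proof of Theorem \ref{thm:main}}

Let $s=4ab^t$ and $k=\lceil n^{1/s}\rceil$. Identify the rows of $M$, from top to bottom, with the first $n$ words $x=x_1\dots x_s$ of $[k]^s$ in lexicographic order. For a row $x$, $i\in[s]$ and $j\in[k]$, the \emph{block} $B(x,i,j)$ is the set of rows beginning with $x_1\dots x_{i-1}j$. Thus
$$B(x,i,1)<B(x,i,2)<\dots<B(x,i,k).$$

\begin{definition}
Suppose that the row $x$ covers the tuple $e$. The \emph{$e$-address} of $x$ is the vector of length $s$ whose $i$-th coordinate is
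$$|\{j<x_i : B(x,i,j)\text{ covers }e\}|.$$
We say that $e$ is \emph{light in $x$} if all coordinates are less than $a$, and \emph{heavy in $x$} otherwise.
\end{definition}

\begin{claim}\label{claim:address}
Distinct rows covering $e$ have distinct $e$-addresses. In particular, each tuple is light in at most $a^s$ rows.
\end{claim}

\begin{proof}
Let $x<y$ cover $e$, and let $i$ be the first position in which they differ. Then $B(x,i,j)=B(y,i,j)$ for all $j$, and $x_i<y_i$. So in the $i$-th coordinate, every $j$ counted for $x$ is counted for $y$, while $j=x_i$ is counted for $y$ only.
\end{proof}

\begin{claim}\label{claim:heavy}
If the row $x$ has weight $d\geq 1$, then at most $sk^a(tb^2/d)^{1/b^t}d^t$ tuples are heavy in $x$.
\end{claim}

\begin{proof}
If $e$ is heavy in $x$, then there are $i\in[s]$ and $j_1<\dots<j_a<x_i$ such that each of the blocks $B(x,i,j_1),\dots,B(x,i,j_a)$ covers $e$. Fix one of the at most $sk^a$ choices of $i,j_1,\dots,j_a$, and let $E$ be the set of tuples covered by $x$ and by each of these $a$ blocks. Then $E\subset X^t$, where $X$ is the set of the $d$ columns in which $x$ has a $1$-entry. By Lemma \ref{lemma:box}, it suffices to show that $E$ contains no $b$-box.

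Suppose that $V_1\times\dots\times V_t\subset E$ is a $b$-box. All of its members are increasing, so $V_1<\dots<V_t$. Embed the columns of $A$, in order, by sending each interval $I_\ell$ into $V_\ell$. For $u\in[a]$, the $1$-entries of the $u$-th row of $A$ use at most one column of each $V_\ell$, so the columns they use belong to a single tuple of the box. Send the $u$-th row of $A$ to a row of $B(x,i,j_u)$ covering this tuple. The $a$ chosen rows are in the right order, so $M$ contains $A$, a contradiction.
\end{proof}

Let $d_x$ be the weight of the row $x$, and put $D=n^{1-\frac1t}$. We have $k^a=O(n^{1/(4b^t)})$ by the choice of $s$, and $D\geq\sqrt n$ since $t\geq 2$. So if $d_x\geq D$, then by Claim \ref{claim:heavy} only $O(n^{-1/(4b^t)})\,d_x^t$ tuples are heavy in $x$. As $n$ is large, at least half of the $\binom{d_x}{t}\geq (d_x/t)^t$ tuples covered by $x$ are then light in $x$. Counting the light pairs with Claim \ref{claim:address}, we get
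$$\sum_{x:\,d_x\geq D}\frac{d_x^t}{2t^t}\leq a^sn^t.$$
Therefore
\begin{equation}\label{eq:count}
w(M)\leq nD+D^{1-t}\sum_{x:\,d_x\geq D}d_x^t\leq (1+2t^ta^s)\,n^{2-\frac1t},
\end{equation}
which proves Theorem \ref{thm:main}. \qed

\section{Matrices with light rows -- Proof of Theorem \ref{thm:general}}\label{sect:general}

In this section, the embedding and the use of Ramsey's theorem are those of \cite{JJMM24}. Only the counting is different.

Let $A$ be an $a\times b$ matrix with at most $t$ $1$-entries per row, and let $M$ be an $n\times n$ matrix not containing $A$. Appending all-$0$ columns to $A$, we may assume that $b\geq t$. Fix $\epsilon>0$, and define blocks and addresses as before, but with $s=\lceil a/\epsilon\rceil$ and $k=\lceil n^{1/s}\rceil$.

This time, call a tuple $e$ covered by $x$ \emph{light in $x$} if the $e$-address of $x$ has fewer than $a$ nonzero coordinates. There are at most $(sk)^{a-1}=O(n^\epsilon)$ such vectors in $\{0,\dots,k-1\}^s$. The first part of Claim \ref{claim:address} does not depend on $A$ or on the value of $s$, so each tuple is light in $O(n^\epsilon)$ rows.

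By Ramsey's theorem \cite{R30}, there is an integer $R\geq b$, independent of $n$, with the following property: whenever the $t$-subsets of an $R$-element set are colored with $s^a$ colors, there are $b$ elements all of whose $t$-subsets have the same color.

\begin{claim}\label{claim:ramsey}
Any $R$ columns in which the row $x$ has $1$-entries contain a tuple that is light in $x$.
\end{claim}

\begin{proof}
Suppose not. Color each tuple $e$ in these columns by a set of $a$ positions in which the $e$-address of $x$ is nonzero. We find $b$ columns all of whose tuples have the same color $\{i_1<\dots<i_a\}$. Put $U_i=\bigcup_{j<x_i}B(x,i,j)$. Then $U_{i_1}<\dots<U_{i_a}$, and each of these sets covers every tuple in the $b$ columns. Hence we can embed $A$ in these columns, taking its $u$-th row from $U_{i_u}$, a contradiction.
\end{proof}

Averaging Claim \ref{claim:ramsey} over all choices of the $R$ columns, we see that at least $\binom{d_x}{t}/\binom{R}{t}$ tuples are light in a row $x$ of weight $d_x\geq R$. Hence $\sum_{x:\,d_x\geq R}d_x^t=O(n^{t+\epsilon})$. The first inequality of \eqref{eq:count}, now with $D=Rn^{1-\frac1t}$, gives $w(M)=O(n^{2-\frac1t+\epsilon})$. Since $\epsilon$ was arbitrary, Theorem \ref{thm:general} follows. \qed

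\section{Concluding remarks}\label{sect:remarks}

In the proof of Theorem \ref{thm:main}, the hypothesis $t\geq 2$ enters only through the inequality $D\geq\sqrt n$. It cannot be dropped: F\"uredi and Hajnal \cite{FH92} found column-$1$-partite matrices with extremal number $\Theta(n\alpha(n))$, where $\alpha$ is the inverse Ackermann function.

In both embeddings, the row $x$ lies below the copy of $A$ and has a $1$-entry in all of its columns. So both theorems remain true, with the same proofs, if an arbitrary last row is appended to $A$.

Our argument does not decide whether the $o(1)$ term in Theorem \ref{thm:general} is needed for $t\geq 2$, a possibility raised in \cite{JJMM24}.

\end{document}
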